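# Strategic Batteries in Electricity Markets: A Short Proof of the Price of Anarchy Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A battery that maximizes profit saves less generation cost than one run by the system operator. Anunrojwong, Balseiro, Besbes, and Xu showed that in a two-settlement market with linear supply and arbitrarily correlated demand, the ratio of the two savings lies between $9/8$ and $4/3$. They also showed that both bounds are tight and that the ratio falls as generation becomes more flexible.

We give a short, self-contained proof of this theorem and of its version for $n$ competing batteries. The proof subtracts an explicit martingale from each price. Excess generation cost is a weighted sum of squares of the remaining price spreads, and every equilibrium position is a linear function of those spreads. One identity then gives the bounds, their tightness, and the monotonicity.

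## 1. Introduction

A battery earns money from price differences across the day, and its own trades shrink those differences. A large private battery therefore trades less than the system operator would like. Anunrojwong et al. (2024), henceforth ABBX, measure the resulting loss by the Price of Anarchy (PoA): the cost saved under centralized operation divided by the cost saved under strategic operation. Their main theorem states that
$$\tfrac98\le \mathrm{PoA}\le\tfrac43 .$$

These constants depend on neither the horizon nor the demand distribution. Their derivation, however, passes through a stochastic dynamic program, a decomposition of the battery's policy, and an evaluation of generation costs. This paper asks:

> *Can the bounds be read directly from the price differences that strategic batteries leave in the market?*

They can. A single battery leaves one half of the tradable real-time spread caused by demand shocks. When demand is deterministic and all generators are fast, it leaves one third of the spread. Excess cost is quadratic in the spread, so the battery forfeits $1/4$ and $1/9$ of the attainable savings in these two cases. We show that every market lies between them.

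### 1.1. Summary of Contributions

We prove Theorems 4 and 5 of ABBX in full, including the equilibrium formulas and uniqueness. The argument consists of the proof in Section 4 and three short proofs in the appendix. It uses only conditional expectation and the expansion of squares.

**Spreads as Variables.** Once the martingale part of each price is removed, what remains is *itself a feasible battery schedule*. This fact has two uses. It makes the spread orthogonal to the martingale, which solves the centralized problem by Pythagoras' theorem. It also makes each battery's marginal profit a feasible deviation, which solves the game without multipliers.

**What Becomes Simpler.** The table compares the two arguments.

| Step | ABBX | This paper |
|---|---|---|
| Centralized policy | Backward induction on a value function | One telescoping sum |
| Equilibrium | Split each policy into three components, then solve a constrained system and a projection problem | One expansion of profit, with policies left whole |
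| Costs | Substitute the policies and cancel terms using an optimality identity | One sum of squares, valid for every profile |
| Bounds and monotonicity | Average two ratios and, for general $n$, differentiate one of them | A product of two visibly monotone factors |
| Competition | A second proof | The same proof |

### 1.2. Related Work

**Efficiency of Strategic Storage.** The model and the theorems are due to ABBX, as are the quantities $A$ and $S$ used below. They also use the same inner product and observe that the centralized real-time policy is an orthogonal projection. The factorization in (8) appears in their appendices on regulation and battery inefficiency. What we add is the passage to price spreads and the resulting proof.

Jiang et al. (2026) give a short variational proof of the upper bound $4/3$ under general convex constraints, and treat competition through a potential function. Their market has a single settlement, so profit and cost have proportional quadratic parts. This fails with two settlements, and their results do not give the lower bound $9/8$ or the dependence on generator flexibility. The loss fraction $1/(n+1)^2$ in a static linear Cournot market is classical; see, for example, Corchón (2008).

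**Martingales and Smoothing.** The martingale we use is a familiar one. It is the finite-horizon form of consumption smoothing in Hall (1978), where news about lifetime income is spread over the remaining periods. Gan et al. (2013) use closely related smoothing for deferrable electric loads. Bank et al. (2017) replace dynamic programming with martingale optimality conditions in trading with price impact and a terminal constraint.

## 2. Model

We use the linear model of ABBX, writing $k$ for their $k_f$.

**Demand Process.** Net demand $D=(D_1,\dots,D_T)$ has an arbitrary joint distribution with finite variances. Its mean is $\mu$, and $\bar\mu=T^{-1}\sum_t\mu_t$. Write $\mathbb E_t$ for expectation given $D_1,\dots,D_t$. A process $z$ is *adapted* if each $z_t$ is a function of $D_1,\dots,D_t$. We set
$$\langle y,z\rangle=\sum_{t=1}^T\mathbb E[y_tz_t],\qquad \|z\|^2=\langle z,z\rangle ,$$
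and identify scalars with constant processes.

**Batteries.** Let $\mathcal B$ be the vector space of adapted, square-integrable processes that are *balanced*, meaning $\sum_t z_t=0$ on every demand path. If $z\in\mathcal B$, then $\mathbb Ez\in\mathcal B$. Each battery $b=1,\dots,n$ chooses a deterministic day-ahead (DA) discharge $x_b\in\mathcal B$ and an additional real-time (RT) discharge $u_b\in\mathcal B$. The totals are $X=\sum_bx_b$ and $U=\sum_bu_b$.

**Prices and Generation Cost.** Inverse supply is $\alpha+\beta q$ with $\beta>0$. A fraction $k\in(0,1]$ of generators are fast and can adjust in real time. With
$$q^{DA}=\mu-X,\qquad q^{RT}=q^{DA}+\frac{D-\mu-U}{k},$$
the prices are $\lambda^{DA}=\alpha+\beta q^{DA}$ and $\lambda^{RT}=\alpha+\beta q^{RT}$. Let $c(q)=\alpha q+\beta q^2/2$. Generation cost and battery $b$'s profit are
$$\mathrm{Cost}=\sum_{t=1}^T\mathbb E\big[(1-k)\,c(q^{DA}_t)+k\,c(q^{RT}_t)\big],\qquad \Pi_b=\langle\lambda^{DA},x_b\rangle+\langle\lambda^{RT},u_b\rangle .$$

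**Operating Regimes.** The no-battery cost $\mathrm{Cost(NB)}$ is the cost at $X=U=0$. The centralized cost $\mathrm{Cost(CN)}$ is the minimum over all profiles. The decentralized cost $\mathrm{Cost(DCN)}$ is the cost at a Nash equilibrium of the game in which batteries choose their pairs $(x_b,u_b)$ simultaneously. For $n=1$, this is profit maximization. When $\mathrm{Cost(NB)}>\mathrm{Cost(CN)}$, define
$$\mathrm{PoA}=\frac{\mathrm{Cost(NB)}-\mathrm{Cost(CN)}}{\mathrm{Cost(NB)}-\mathrm{Cost(DCN)}} .$$

### 2.1. Discussion of Conventions

Square integrability keeps costs and profits finite. Policies that agree almost surely are identified. If $\beta=0$, every profile costs $\alpha\sum_t\mu_t$ and the cost comparison is trivial.

## 3. Battery Operations and Price Spreads

We first isolate the part of demand that a battery can trade on. Let $Y_t$ be the time-$t$ forecast of the day's total demand shock, with $Y_0=0$. Let $M$ distribute each revision of this forecast evenly over the periods that remain:
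$$Y_t=\mathbb E_t\Big[\sum_{i=1}^T(D_i-\mu_i)\Big],\qquad M_t=\sum_{s=1}^t\frac{Y_s-Y_{s-1}}{T-s+1}.$$
Define
$$a=\mu-\bar\mu,\qquad w=D-\mu-M,\qquad A=\|a\|^2,\qquad S=\|w\|^2 .$$
These objects depend only on the demand distribution.

**Lemma 1 (Martingale Decomposition).** *Every square-integrable martingale is orthogonal to $\mathcal B$. The process $M$ is such a martingale. Moreover, $a,w\in\mathcal B$ and $\mathbb Ew=0$, so $\langle a,w\rangle=0$.*

The proofs for this section are in Appendix A.

### 3.1. No Battery and Centralized Batteries

For any profile, define the *DA spread* and the *RT spread* by
$$p=a-X,\qquad r=p+\frac{w-U}{k}. \tag{1}$$
Both lie in $\mathcal B$, and $p$ is deterministic. Up to the factor $\beta$, they are the two prices with a martingale subtracted. We measure excess cost by the *loss*
$$L=\frac2\beta\big(\mathrm{Cost}-\mathrm{Cost(CN)}\big).$$

**Theorem 1 (Profit and Loss).** *The totals $(X,U)=(a,w)$ minimize generation cost. For every profile,*
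$$\Pi_b=\beta\big(\langle p,x_b\rangle+\langle r,u_b\rangle\big),\qquad L=(1-k)\|p\|^2+k\|r\|^2 . \tag{2}$$

The system operator thus closes both spreads. With no battery, the spreads are $p=a$ and $r=a+w/k$, so
$$L_{NB}=A+\frac Sk . \tag{3}$$

### 3.2. Decentralized Batteries

Write $N=n+1$ and $\Delta=N^2-nk>0$.

**Theorem 2 (Equilibrium).** *The game has exactly one equilibrium. In it, every battery chooses*
$$x_b=\frac{N-k}{\Delta}\,a,\qquad u_b=\frac k\Delta\,a+\frac wN, \tag{4}$$
*and the spreads are*
$$p=\frac N\Delta\,a,\qquad r=\frac a\Delta+\frac{w}{Nk}. \tag{5}$$

The proof shows that each battery follows a simple rule. Its RT discharge is $k$ times the RT spread, and its expected total discharge equals the DA spread. All batteries face the same spreads, so symmetry is automatic.

## 4. Comparing Generation Costs

We can now prove the main theorem for any number of batteries.

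**Theorem 3 (Price of Anarchy; ABBX, Theorems 4 and 5).** *For every $n\ge1$,*
$$\mathrm{Cost(NB)}\ge\mathrm{Cost(DCN)}\ge\mathrm{Cost(CN)} .$$
*Suppose that $\mathrm{Cost(NB)}>\mathrm{Cost(CN)}$. Then the first inequality is strict, and*
$$1+\frac1{n(n+1)(n^2+n+2)}\le\mathrm{PoA}\le1+\frac1{n(n+2)} . \tag{6}$$
*In particular, $9/8\le\mathrm{PoA}\le4/3$ for one battery. The PoA is weakly decreasing in $k$, and strictly decreasing unless $\mu$ is constant. Neither bound can be improved for any $n\ge1$ and $T\ge2$.*

*Proof.* By (2) and (5),
$$L_{DCN}=\frac{(1-k)N^2+k}{\Delta^2}\,A+\frac{S}{N^2k}=\frac{L_{NB}-\varphi(k)A}{N^2}, \tag{7}$$
where, using $N^2-2n-1=n^2$,
$$\varphi(k):=1-\frac{N^2\big((1-k)N^2+k\big)}{\Delta^2}=\frac{n^2k\,(N^2+k)}{(N^2-nk)^2}. \tag{8}$$
Since $\varphi>0$, we have $0\le L_{DCN}\le L_{NB}/N^2$. This gives the cost ranking, and the strict inequality when $L_{NB}>0$.

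Now assume $L_{NB}>0$, a condition that by (3) does not depend on $k$. Dividing (7) by (3) gives
$$\boxed{\;1-\frac1{\mathrm{PoA}}=\frac{L_{DCN}}{L_{NB}}=\frac1{N^2}\Big(1-\varphi(k)\cdot\frac{A}{A+S/k}\Big).\;} \tag{9}$$
In the last expression of (8), the numerator rises with $k$ and the denominator falls, so $\varphi$ is strictly increasing. The factor $A/(A+S/k)$ lies in $[0,1]$ and is weakly increasing. Hence the PoA is weakly decreasing in $k$, and strictly so when $A>0$.

The product of the two factors lies between $0$ and $\varphi(1)=1-N^2/(n^2+n+1)^2$. Therefore
$$\frac1{(n^2+n+1)^2}\le1-\frac1{\mathrm{PoA}}\le\frac1{(n+1)^2},$$
which rearranges to (6).

For tightness, let $D_2=\dots=D_T=2$. If $D_1$ is uniform on $\{1,3\}$, then $a=0$ and $w_1=(1-1/T)(D_1-2)\neq0$. Thus $A=0<S$, and (9) gives the upper bound exactly, for every $k$. If instead $D_1=3$, then $S=0<A$. The lower bound is then attained at $k=1$ and approached as $k\uparrow1$. ∎

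For one battery, (9) reads
$$\frac1{\mathrm{PoA}}=\frac34+\frac{k(4+k)}{4(4-k)^2}\cdot\frac{kA}{kA+S}.$$
The first term is the share of attainable savings that a monopolist delivers in a single linear market. The second is the gain from trading the predictable part of demand in two settlements. It is at most $5/36$, and $3/4+5/36=8/9$.

## 5. Conclusion

The bounds of ABBX rest on two facts: excess cost is a weighted sum of squared price spreads, and equilibrium positions are linear in those spreads. The horizon, the correlation of demand, and nonanticipativity are all absorbed by one martingale.

The argument needs feasible schedules to form a vector space. It therefore does not cover capacity constraints, which ABBX and Jiang et al. (2026) handle with variational inequalities.

## Appendix A. Proofs for Section 3

*Proof of Lemma 1.* Let $m$ be a square-integrable martingale and let $z\in\mathcal B$. Since $m_t=\mathbb E_t[m_T]$ and $z$ is adapted,
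$$\langle m,z\rangle=\mathbb E\Big[m_T\sum_tz_t\Big]=0 .$$
The increments of $M$ are constant multiples of those of $Y$, so $M$ is a square-integrable martingale with mean zero. Hence $w$ is adapted and $\mathbb Ew=0$. The $s$th increment appears in exactly $T-s+1$ of the terms $M_t$, so on every path
$$\sum_tM_t=\sum_s(Y_s-Y_{s-1})=Y_T=\sum_t(D_t-\mu_t).$$
Thus $w\in\mathcal B$. Finally, $a$ is deterministic and sums to zero. ∎

*Proof of Theorem 1.* Substituting $\mu=\bar\mu+a$ and $D-\mu=M+w$ into the prices gives
$$\lambda^{DA}=[\alpha+\beta\bar\mu]+\beta p,\qquad \lambda^{RT}=[\alpha+\beta\bar\mu+\beta M/k]+\beta r .$$
The bracketed processes are martingales that do not depend on the profile. By Lemma 1 they are orthogonal to $x_b$ and $u_b$, which gives the profit formula. They are also orthogonal to $p$ and $r$. Since $c(q)=\big((\alpha+\beta q)^2-\alpha^2\big)/(2\beta)$, Pythagoras' theorem gives
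$$\mathrm{Cost}=\frac{(1-k)\|\lambda^{DA}\|^2+k\|\lambda^{RT}\|^2-T\alpha^2}{2\beta}=C_0+\frac\beta2\Big((1-k)\|p\|^2+k\|r\|^2\Big),$$
with $C_0$ independent of the profile. The feasible totals $(a,w)$ give $p=r=0$. They are therefore optimal, and $C_0=\mathrm{Cost(CN)}$. ∎

*Proof of Theorem 2.* Let battery $b$ deviate to $(x_b+h,\,u_b+g)$, where $h,g\in\mathcal B$ and $h$ is deterministic. The spreads become $p-h$ and $r-h-g/k$. By (2), $\Pi_b/\beta$ changes by
$$\langle p-x_b-\mathbb Eu_b,\;h\rangle+\langle r-u_b/k,\;g\rangle-\Big[\|h\|^2+\langle h,g\rangle+\|g\|^2/k\Big].$$
The bracket is at least $\|h+g/2\|^2\ge0$. So if the pair $(p-x_b-\mathbb Eu_b,\;r-u_b/k)$ is zero, no deviation is profitable. If it is nonzero, it is itself a feasible choice of $(h,g)$, and a small positive multiple of it is profitable. A profile is therefore an equilibrium if and only if
$$u_b=kr,\qquad x_b=p-k\,\mathbb Er\qquad\text{for every }b. \tag{10}$$

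Substitute (10) into (1). The second equation becomes $Nr=p+w/k$, so $\mathbb Er=p/N$. The first becomes $p=a-n(1-k/N)p$, so $p=Na/\Delta$. This forces (5), and then (10) forces (4). Conversely, the profile (4) is feasible, has the spreads (5) by (1), and satisfies (10). ∎

*Remark.* ABBX state (4) with their recursively defined centralized policy $z^{RT,CN}$ in place of $w$. The two coincide. Balance of $w$ gives $\sum_{i\ge t}M_i=\sum_{i\ge t}(D_i-\mu_i)+\sum_{s<t}w_s$. Applying $\mathbb E_t$ yields
$$(T-t+1)(D_t-\mu_t-w_t)=\sum_{i\ge t}\big(\mathbb E_t[D_i]-\mu_i\big)+\sum_{s<t}w_s ,$$
which is the recursion in their Theorem 2.
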